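\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb E}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Gsn}{\mathsf{Gsn}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfG}{\mathsf G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Sharp comparison of Poisson and Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teh and Polyanskiy showed that two distributions on $[0,a]$ whose Poisson outputs are $\epsilon$-close in total variation have $\epsilon^{1/2+o(1)}$-close Gaussian outputs, and that the reverse implication holds with $\epsilon^{1+o(1)}$. We determine the optimal bound in each direction up to a constant factor. The exponent $1/2$ is sharp, while both $o(1)$ terms can be improved. We also find the optimal bounds when the support assumption is dropped, for one distribution in the first direction and for both in the second. As an application, we obtain the exact minimax rate for estimating a Poisson mixing distribution in Gaussian optimal transport distance. At unit Poisson intensity, this rate is $n^{-1/2}$ if and only if $a$ is at most the smoothing variance.
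\end{abstract}

\section{Introduction}

Let $a,\sigma,\gamma>0$. An input $x\ge0$ may be observed through the Gaussian channel $\Gsn_\sigma$, which returns an $\mathcal N(x,\sigma^2)$ variable, or through the Poisson channel $\Poi_\gamma$, which returns a Poisson variable of mean $\gamma x$. Write $\Gsn_\sigma\circ\pi$ and $\Poi_\gamma\circ\pi$ for the output laws when the input has law $\pi$. Each channel defines a distance between priors,
\[
d_G(\pi_1,\pi_2)=\TV(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2),\qquad
d_P(\pi_1,\pi_2)=\TV(\Poi_\gamma\circ\pi_1,\Poi_\gamma\circ\pi_2).
\]
How large can one of them be when the other is small? For priors on $[0,a]$, and with $\ell_\epsilon=\log\frac1\epsilon$, Teh and Polyanskiy \cite[Theorems 1 and 2]{TP} proved that
\begin{align}
d_P\le\epsilon&\implies d_G\le\sqrt\epsilon\,\exp\Big\{\Big(\frac12\log\frac{a}{\sigma^2\gamma}+o(1)\Big)\frac{\ell_\epsilon}{\log\ell_\epsilon}\Big\},\label{eq:old1}\\
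d_G\le\epsilon&\implies d_P\le C(a,\sigma,\gamma)\,\epsilon\exp\big\{3\gamma\sigma\sqrt{2\ell_\epsilon}\big\}.\label{eq:old2}
\end{align}
Their lower bound, in both directions, is of order $\epsilon$. This leaves the exponent in \eqref{eq:old1} anywhere between $1/2$ and $1$, and Lim and Han \cite{LH} later suggested that \eqref{eq:old1} could be loose. Here we answer the question up to constant factors in both directions. We also determine how much of the support assumption is needed.

One motivation for such comparisons is the \textit{Gaussian optimal transport} (GOT) distance of \cite{GGPW},
\[
W_1^{(\sigma)}(\pi_1,\pi_2)=W_1(\Gsn_\sigma\circ\pi_1,\Gsn_\sigma\circ\pi_2),
\]
where $W_1$ is the Wasserstein distance. The known rate for estimating $\pi$ in this distance from $n$ samples of $\Poi_\gamma\circ\pi$ has improved from $n^{-1/10+o(1)}$ \cite{HMS} to $n^{-1/4+o(1)}$ \cite{TP}, and then to $n^{-1/2+o(1)}$ \cite{LH}. Our method gives the minimax rate up to a constant factor.

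The main technical observation is that, after an exponential tilt of the priors, both channels are nearly diagonal in the Chebyshev basis of $[0,a]$. On the half-line we use an explicit outer function instead. Several ingredients come from earlier work. Generating functions and complex analysis were applied to this problem in \cite{TP}. Polynomial approximation of smoothed test functions is the method of \cite{HMS,LH}, and lower bounds by moment matching are standard \cite{WY}. Hermite expansions, restricted-range inequalities and Chebyshev nodes were used by Jung and Gao \cite{JG} to compare the total variation and Hellinger distances of Gaussian mixtures.

\textbf{Notation.} The constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$, and the terms $o(\cdot)$, may depend on $a,\sigma,\gamma$ only. Logarithms are natural. $\calP(I)$ is the set of probability measures on $I$, and $\varphi$ is the standard normal density. We use $\TV(P,Q)=\frac12\int|dP-dQ|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

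\section{Main results}

The results are expressed through three sequences, indexed by $k\ge0$:
\[
\alpha_k=\frac{(\gamma a/4)^k}{k!},\qquad
\beta_k=\frac{(a/(4\sigma))^k}{(k+1)^{1/4}\sqrt{k!}},\qquad
\rho_k=\sqrt{\frac{(\gamma a/16)^k}{k!}}.
\]

\subsection{Comparison of Poisson and Gaussian channels}

Let $\omega_G(\epsilon)$ be the supremum of $d_G(\pi_1,\pi_2)$ over $\pi_1,\pi_2\in\calP([0,a])$ with $d_P(\pi_1,\pi_2)\le\epsilon$. Let $\omega_G^+(\epsilon)$ be the same supremum over $\pi_1\in\calP([0,a])$ and $\pi_2\in\calP([0,\infty))$.

\begin{theorem}\label{thm:pg}
For $0<\epsilon\le1/2$,
\begin{align}
\omega_G(\epsilon)&\asymp\max_{k\ge0}\ \beta_k\min\{1,\ \epsilon/\alpha_k\},\label{eq:pg}\\
\omega_G^+(\epsilon)&\asymp\max_{k\ge0}\ \beta_k\min\{\sqrt{k+1},\ \epsilon/\alpha_k\}.\label{eq:pgplus}
\end{align}
In particular, as $\epsilon\to0$ each of them equals
\begin{equation}\label{eq:pgexplicit}
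\sqrt\epsilon\,\exp\Big\{\Big(\frac12\log\frac{a}{4\sigma^2\gamma}+o(1)\Big)\frac{\ell_\epsilon}{\log\ell_\epsilon}\Big\},
\end{equation}
and each is $O(\sqrt\epsilon)$ if and only if $a\le4\sigma^2\gamma$.
\end{theorem}

Thus the exponent $1/2$ is optimal. The bound \eqref{eq:old1} improves by the factor $2^{-(1+o(1))\ell_\epsilon/\log\ell_\epsilon}$, even when one of the priors is arbitrary.

For the reverse direction, let $\omega_P(\epsilon)$ be the supremum of $d_P(\pi_1,\pi_2)$ over $\pi_1,\pi_2\in\calP([0,a])$ with $d_G(\pi_1,\pi_2)\le\epsilon$. Let $\omega_P^\infty(\epsilon)$ be the same supremum over $\pi_1,\pi_2\in\calP([0,\infty))$.

\begin{theorem}\label{thm:gp}
For $0<\epsilon\le1/2$, let $v_\epsilon>0$ solve $ve^v=64\sigma^2\ell_\epsilon/(ea^2)$, so that $v_\epsilon\sim\log\ell_\epsilon$ as $\epsilon\to0$. Then
\begin{align}
\omega_P(\epsilon)&\asymp\epsilon\exp\big\{4\gamma\sigma\sqrt{\ell_\epsilon/v_\epsilon}\big\},\label{eq:gp}\\
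\omega_P^\infty(\epsilon)&\asymp\epsilon\exp\Big\{\frac4\pi\gamma\sigma\sqrt{2\ell_\epsilon}\Big\}.\label{eq:gpinf}
\end{align}
The constants in \eqref{eq:gpinf} depend only on $\gamma\sigma$.
\end{theorem}

On a bounded interval, the exponent in \eqref{eq:old2} is therefore too large by a factor of order $\sqrt{\log\ell_\epsilon}$, although the linear bound $d_P\lesssim d_G$ is false. With no bound on the support, \eqref{eq:old2} holds with $4/\pi$ in place of $3$, and with no smaller constant.

\begin{remark}
Theorem~\ref{thm:pg} has no analogue for two unrestricted priors. For the point masses at $x$ and $x+x^{1/4}$ we have $d_P\to0$ and $d_G\to1$ as $x\to\infty$.
\end{remark}

\subsection{Application to Gaussian optimal transport}

Given iid samples $Y_1,\dots,Y_n$ from $\Poi_\gamma\circ\pi$, consider the minimax risk
\[
R_n=\inf_{\hat\pi}\sup_{\pi\in\calP([0,a])}\EE\big[W_1^{(\sigma)}(\pi,\hat\pi)\big].
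\]
The best earlier bound that we know of is due to Lim and Han \cite[Theorem 1.1]{LH}. For $\gamma=1$ they showed that the nonparametric maximum likelihood estimator (NPMLE) over $\calP([0,a])$ has risk at most $n^{-1/2}\mathsf{Polylog}(n)$ when $a\le\sigma^2/4$. For $a>\sigma^2/4$ their bound has the additional factor $\exp\{8\log(4a/\sigma^2)\log n/\log\log n\}$.

Two conjectures have been made about the true rate. The preprint \cite[Remark 3.2]{HMS} conjectures that the NPMLE does not reach the parametric rate for any $\sigma$. The conjecture addressed in \cite{LH}, which is attributed there to the published version of \cite{HMS}, is that the parametric rate holds up to logarithmic factors. We show that the attainable rate depends on the ratio $a/(\sigma^2\gamma)$. Put
\[
\Omega(\delta)=\max_{k\ge0}\frac{\beta_k}{\sqrt{k+1}}\min\{1,\ \delta/\rho_k\}.
\]

\begin{theorem}\label{thm:got}
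(i) For $0<\delta\le1$, the supremum of $W_1^{(\sigma)}(\pi_1,\pi_2)$ over $\pi_1,\pi_2\in\calP([0,a])$ with $H(\Poi_\gamma\circ\pi_1,\Poi_\gamma\circ\pi_2)\le\delta$ is $\asymp\Omega(\delta)$.

(ii) $R_n\asymp\Omega(n^{-1/2})$. In particular, $R_n\asymp n^{-1/2}$ if $a\le\sigma^2\gamma$, while for $a>\sigma^2\gamma$
\[
R_n=n^{-1/2}\exp\Big\{\Big(\frac12\log\frac{a}{\sigma^2\gamma}+o(1)\Big)\frac{\log n}{\log\log n}\Big\}.
\]
\end{theorem}

So for $a>\sigma^2\gamma$ no estimator attains $n^{-1/2}\mathsf{Polylog}(n)$.

\begin{corollary}\label{cor:npmle}
For $n\ge3$, the NPMLE $\hat\pi$ over $\calP([0,a])$ satisfies
\[
\sup_{\pi\in\calP([0,a])}\EE\big[W_1^{(\sigma)}(\pi,\hat\pi)\big]\lesssim R_n\sqrt{\frac{\log n}{\log\log n}}.
\]
\end{corollary}

We do not know whether the last factor is needed for the NPMLE. Theorem~\ref{thm:got} and its corollary are proved in the Appendix.

\section{Analytic preliminaries}\label{sec:prelim}

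Dividing the input by $\sigma$ replaces $(a,\sigma,\gamma)$ by $(a/\sigma,1,\gamma\sigma)$. From now on we therefore take
\[
\sigma=1,\qquad c=a/2,\qquad r=a/4.
\]
Let $\mu$ be a real signed measure on $[0,\infty)$ with finite total variation norm $\|\mu\|$. Define
\[
\sfP\mu(m)=\int e^{-\gamma x}\frac{(\gamma x)^m}{m!}\,d\mu(x),\qquad
\sfG\mu(y)=\int\varphi(y-x)\,d\mu(x),\qquad
\calL_\mu(s)=\int e^{sx}\,d\mu(x).
\]
Wherever the sums and integrals converge absolutely,
\begin{equation}\label{eq:transforms}
\sum_{m\ge0}\sfP\mu(m)z^m=\calL_\mu(\gamma(z-1)),\qquad
\int e^{sy}\,\sfG\mu(y)\,dy=e^{s^2/2}\calL_\mu(s).
\end{equation}
For a power series $f(z)=\sum f_mz^m$ let $\|f\|_\calA=\sum|f_m|$. This norm is submultiplicative, and it is at most $2\sup_{|z|\le2}|f(z)|$ by Cauchy's estimates. For real $x$ we have $\|e^{x(z-1)}\|_\calA=e^{|x|-x}$.

\textbf{Reduction to signed measures.} The four moduli are positive, nondecreasing and at most $1$, so it suffices to prove Theorems~\ref{thm:pg} and~\ref{thm:gp} for small $\epsilon$. In upper bounds we take $\mu=(\pi_1-\pi_2)/2$, for which $\|\mu\|\le1$, $d_P=\|\sfP\mu\|_1$ and $d_G=\|\sfG\mu\|_1$. Conversely, given $\|\mu\|\le1/2$, put
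\begin{equation}\label{eq:realize}
\mu'=\mu-\calL_\mu(0)\delta_a,\qquad
\pi_1=2\mu'_++(1-\|\mu'\|)\delta_a,\qquad
\pi_2=2\mu'_-+(1-\|\mu'\|)\delta_a.
\end{equation}
Then $\pi_1,\pi_2$ are probability measures with $(\pi_1-\pi_2)/2=\mu'$. Passing from $\mu$ to $\mu'$ changes each output norm by at most $|\calL_\mu(0)|\le\min\{\|\sfP\mu\|_1,\|\sfG\mu\|_1\}$. This change is negligible, because the ratio of each order in \eqref{eq:pg}--\eqref{eq:gpinf} to $\epsilon$ tends to infinity. We may also multiply $\mu$ by a small constant. For a lower bound it is thus enough to find $\mu$, with $\mu_\pm$ suitably supported, such that $\|\mu\|\lesssim1$, one output norm is $\lesssim\epsilon$, and the other is at least of the claimed order.

\textbf{Chebyshev coordinates.} Let $T_j(\cos\theta)=\cos j\theta$. The monic Chebyshev polynomials of $[-c,c]$ are $C_0=1$ and $C_j(x)=2r^jT_j(x/c)$ for $j\ge1$. Under rapidly decaying weights they can be exchanged with the monomials.

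\begin{lemma}\label{lmm:basis}
Let $\Lambda$ be a linear map from the polynomials to a normed space, with norm $|\cdot|$. Let $w_j>0$ satisfy $w_j\le Kw_{j-2}/\sqrt{j(j-1)}$ for $j\ge2$. Then for $1\le p\le\infty$, the $\ell_p$ norms of the sequences $w_j|\Lambda(x^j)|$ and $w_j|\Lambda(C_j)|$ are within a factor $e^{2Kr^2}$ of each other.
\end{lemma}

\begin{IEEEproof}
For $j\ge1$ we have the classical expansions
\[
x^j=\sum_{l\le j/2}\binom jl r^{2l}C_{j-2l}(x),\qquad
C_j(x)=\sum_{l\le j/2}(-1)^l\frac{j}{j-l}\binom{j-l}{l}r^{2l}x^{j-2l},
\]
and $\frac j{j-l}\binom{j-l}l\le\binom jl$. Moreover,
\[
\binom jl^2\frac{(j-2l)!}{j!}=\frac1{l!^2}\prod_{m=1}^l\frac{j-l+m}{j-2l+m}\le\frac1{l!^2}\binom{2l}l\le\frac{4^l}{l!^2},
\]
so $w_j\binom jl\le w_{j-2l}(2K)^l/l!$. Each of the two sequences is therefore dominated by a sum of shifts of the other, with coefficients $(2Kr^2)^l/l!$.
\end{IEEEproof}

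For compactly supported $\mu$ and a tilt $\lambda\in\{\gamma,\gamma/2\}$, set
\[
m_j^\lambda(\mu)=\int(x-c)^je^{-\lambda x}d\mu,\qquad
\tau_j^\lambda(\mu)=r^{-j}\int C_j(x-c)e^{-\lambda x}d\mu.
\]
If $\mu$ is supported on $[0,a]$, then $|\tau_j^\lambda(\mu)|\le2\|\mu\|$. Expanding the exponential gives
\begin{equation}\label{eq:expand}
\calL_\mu(s)=e^{c(s+\lambda)}\sum_{j\ge0}m_j^\lambda(\mu)\frac{(s+\lambda)^j}{j!}.
\end{equation}
For $p\in\{0,1\}$ define a norm on entire functions by
\[
D_p(f)^2=\sum_{\kappa=\pm1}\int_{\mathbb R}|f(\kappa+it)|^2\frac{e^{-t^2}}{(1+t^2)^p}\,dt.
\]
If a real function $u$ has Gaussian tails and $\int e^{sy}u(y)dy=e^{s^2/2}f(s)$, then Cauchy--Schwarz and Plancherel give
\begin{equation}\label{eq:planch}
\|u\|_1^2\lesssim\int(e^{2y}+e^{-2y})u(y)^2dy\asymp D_0(f)^2.
\end{equation}
We also have
\begin{equation}\label{eq:monomial}
D_p\big((s+\lambda)^j\big)^2\lesssim j!\,(j+1)^{-p-1/2}.
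\end{equation}
Indeed, with $v_0=(1+\lambda)^2$ and $v=v_0+t^2$, the integrand is $\lesssim v^{j-p}e^{-v}$. The range $t^2\le v_0$ contributes $O((2v_0)^j)$. The rest contributes $\lesssim\int_{2v_0}^\infty v^{j-p-1/2}e^{-v}dv$, and Stirling's formula gives \eqref{eq:monomial}.

\begin{lemma}\label{lmm:diag}
For compactly supported $\mu$, with constants independent of the support,
\[
\|\sfP\mu\|_1\asymp\sum_j\alpha_j|\tau_j^\gamma(\mu)|,\qquad
\|\sfG\mu\|_1\lesssim\sum_j\beta_j|\tau_j^\gamma(\mu)|,\qquad
D_1(\calL_\mu)\lesssim\sum_j\frac{\beta_j}{\sqrt{j+1}}|\tau_j^{\gamma/2}(\mu)|.
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:transforms} and \eqref{eq:expand}, the generating function of $\sfP\mu$ is $e^{c\gamma z}\sum_jm_j^\gamma(\gamma z)^j/j!$. Since $\|e^{\pm c\gamma z}\|_\calA=e^{c\gamma}$, we get $\|\sfP\mu\|_1\asymp\sum_j\gamma^j|m_j^\gamma|/j!$. Next, \eqref{eq:expand} and \eqref{eq:monomial} give
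\[
D_p(\calL_\mu)\lesssim\sum_j\frac{|m_j^\lambda|}{(j+1)^{1/4+p/2}\sqrt{j!}},
\]
and $\|\sfG\mu\|_1\lesssim D_0(\calL_\mu)$ by \eqref{eq:planch}. Apply Lemma~\ref{lmm:basis} to each of these sums.
\end{IEEEproof}

Our lower bounds use the measures dual to these coordinates. Let $\nu_k$ be the measure with density $T_k((x-c)/c)$ with respect to the arcsine law on $[0,a]$, and let $d\mu_k^\lambda=e^{\lambda x}d\nu_k$. Then $\|\mu_k^\lambda\|\lesssim1$, and by orthogonality $\tau_j^\lambda(\mu_k^\lambda)=\mathbf 1\{j=k\}$. The expansion of $x^j$ in the proof of Lemma~\ref{lmm:basis}, together with \eqref{eq:expand}, gives
\begin{equation}\label{eq:bessel}
\calL_{\mu_k^\lambda}(s)=e^{c(s+\lambda)}\frac{(r(s+\lambda))^k}{k!}\sum_{l\ge0}\frac{k!\,(r(s+\lambda))^{2l}}{l!\,(k+l)!}.
\end{equation}
At $s=i\sqrt k$ the last sum tends to $e^{-r^2}$ as $k\to\infty$, by dominated convergence. Also $|s+\lambda|^k\asymp k^{k/2}$. By Stirling's formula, for all $k$ beyond some constant $k_0$,
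\begin{equation}\label{eq:fourier}
\|\sfG\mu_k^\lambda\|_1\ge e^{-k/2}\big|\calL_{\mu_k^\lambda}(i\sqrt k)\big|\asymp\frac{r^k(k/e)^{k/2}}{k!}\asymp\beta_k.
\end{equation}

Finally, suppose that two fixed positive sequences satisfy $\limsup A_{j+1}/A_j<1<\liminf B_{j+1}/B_j$. Splitting the sum at the first $j$ with $A_j\le\epsilon B_j$ shows that, uniformly in $\epsilon>0$,
\begin{equation}\label{eq:summax}
\sum_j\min\{A_j,\epsilon B_j\}\asymp\max_j\min\{A_j,\epsilon B_j\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:pg}}

Lemma~\ref{lmm:diag} suffices when both priors lie in $[0,a]$. When $\pi_2$ is unrestricted, its coordinates $\tau_j^\gamma$ need not be bounded, and we use its positivity instead. As in the classical Chebyshev--Markov inequalities, we interpolate at the zeros of a nonnegative polynomial.

\begin{lemma}\label{lmm:oneup}
If $\pi_1\in\calP([0,a])$, $\pi_2\in\calP([0,\infty))$ and $d_P\le\epsilon$, then $d_G\lesssim\beta_k(1+\epsilon/\alpha_k)$ for every $k\ge1$.
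\end{lemma}

\begin{IEEEproof}
Let $\mu=(\pi_1-\pi_2)/2$ and $h=\operatorname{sign}(\sfG\mu)$. Then
\[
d_G=\int F(x)e^{-\gamma x}d\mu(x),\qquad F(x)=e^{\gamma x}\int h(y)\varphi(y-x)dy.
\]
As a function of $y$, $\partial_x^j(e^{\gamma x}\varphi(y-x))$ is $e^{\gamma x}$ times a translate of the function with Laplace transform $e^{s^2/2}(s+\gamma)^j$. So \eqref{eq:planch} and \eqref{eq:monomial} give
\[
|F^{(j)}(x)|\lesssim N_je^{\gamma x},\qquad N_j:=\sqrt{j!}\,(j+1)^{-1/4}=\gamma^j\beta_j/\alpha_j.
\]
For a power series $S(x)=\sum s_mx^m$ put $[S]=\sup_m|s_m|\,m!\,\gamma^{-m}$. The hypothesis implies
\begin{equation}\label{eq:dual}
\Big|\int S(x)e^{-\gamma x}d\mu\Big|\le\epsilon\,[S].
\end{equation}

The monic polynomial $C_k(x-c)+2r^k$ has all its zeros $x_1,\dots,x_k$, counted with multiplicity, in $[0,a]$. It is nonnegative on $[0,\infty)$ and at most $4r^k$ on $[0,a]$. Let $Q_j(x)=\prod_{l\le j}(x-x_l)$, so that this polynomial is $Q_k$. Newton's formula with divided differences reads
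\[
F(x)=\sum_{j<k}F[x_1,\dots,x_{j+1}]\,Q_j(x)+F[x_1,\dots,x_k,x]\,Q_k(x).
\]
The coefficient of $x^{j-l}$ in $Q_j$ is at most $\binom jla^l$ in absolute value, so $[Q_j]\le e^{\gamma a}j!\,\gamma^{-j}$. Also $|F[x_1,\dots,x_{j+1}]|\lesssim N_j/j!$. By \eqref{eq:dual}, the sum over $j<k$ contributes $\lesssim\epsilon\sum_{j<k}\beta_j/\alpha_j\lesssim\epsilon\beta_k/\alpha_k$ to $d_G$.

For the remainder we use the Hermite--Genocchi formula \cite{deBoor}:
\[
F[x_1,\dots,x_k,x]=\frac1{k!}\EE\big[F^{(k)}(U_0x+U_1x_1+\dots+U_kx_k)\big],
\]
where $(U_0,\dots,U_k)$ is uniform on the probability simplex. The argument of $F^{(k)}$ is at most $a+U_0x$, and $\EE[U_0^l]=l!\,k!/(k+l)!$. Hence for $x\ge0$ the absolute value of the remainder is $\lesssim N_kS(x)$, where
\[
S(x)=Q_k(x)\sum_{l\ge0}\frac{(\gamma x)^l}{(k+l)!}\ge0.
\]
The coefficients $s_m$ of this series satisfy
\[
|s_m|\,m!\,\gamma^{-m}\le\gamma^{-k}\sum_{l=(k-m)_+}^{k}\binom kl(\gamma a)^l\frac{m!}{(m+l)!}\le\gamma^{-k}e^{\gamma a},
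\]
because $(m+l)!/m!\ge k!/(k-l)!$ when $m+l\ge k$. On $[0,a]$ we have $S\lesssim r^k/k!=\gamma^{-k}\alpha_k$. Therefore \eqref{eq:dual} gives
\[
\int Se^{-\gamma x}\,d\,\frac{\pi_1+\pi_2}{2}\le\int Se^{-\gamma x}d\pi_1+\epsilon\,[S]\lesssim\gamma^{-k}(\alpha_k+\epsilon).
\]
The remainder thus contributes $\lesssim N_k\gamma^{-k}(\alpha_k+\epsilon)=\beta_k(1+\epsilon/\alpha_k)$.
\end{IEEEproof}

The matching example places one small atom at distance of order $\sqrt k$.

\begin{lemma}\label{lmm:onelow}
For all large $k$ there is a signed measure $\mu$ on $[0,\infty)$, with $\mu_+$ supported on $[0,a]$, such that $\|\mu\|\lesssim1$, $\|\sfP\mu\|_1\lesssim\sqrt k\,\alpha_k$ and $\|\sfG\mu\|_1\gtrsim\sqrt k\,\beta_k$.
\end{lemma}

\begin{IEEEproof}
Let $M\ge\max\{c,4\}$ be a constant to be chosen, and let $\xi=M\sqrt k$. Put
\[
u_j=(r/\xi)^{k-1}r^{-j}C_j(\xi),\qquad
\mu=\sum_{j<k}u_j\mu_j^\gamma-u_0e^{\gamma(c+\xi)}\delta_{c+\xi}.
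\]
The zeros of $C_j$ lie symmetrically in $[-c,c]$, so $(\xi^2-c^2)^{j/2}\le C_j(\xi)\le\xi^j$. Hence $0<u_j\le(r/\xi)^{k-1-j}$ and $u_{k-1}\ge1/2$. Since $\beta_{k-1}\ge k^{-1/4}(r/\sqrt k)^{k-1}$, the atom has mass at most
\[
k^{1/4}M^{1-k}e^{\gamma(c+M\sqrt k)}\beta_{k-1}=o(\beta_{k-1}).
\]
In particular $\|\mu\|\lesssim1$.

By construction, $\tau_j^\gamma(\mu)$ equals $0$ for $j<k$ and $-u_j$ for $j\ge k$. Lemma~\ref{lmm:diag} gives
\[
\|\sfP\mu\|_1\lesssim\sum_{j\ge k}\alpha_j(\xi/r)^{j-k+1}\lesssim\xi\alpha_k,
\]
since consecutive terms have ratio $\gamma\xi/(j+1)\le1/2$ for large $k$.

In the Gaussian channel, the term $j=k-1$ has norm $\gtrsim\beta_{k-1}$ by \eqref{eq:fourier}. For $1\le j\le k$ we have $\beta_{j-1}/\beta_j\le2\sqrt k/r$. So by Lemma~\ref{lmm:diag} the terms $j<k-1$ have total norm $\lesssim\beta_{k-1}\sum_{l\ge1}(2/M)^l$. These two implied constants do not depend on $M$. For $M$ large enough we conclude that $\|\sfG\mu\|_1\gtrsim\beta_{k-1}\asymp\sqrt k\,\beta_k$.
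\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pg}]
We first evaluate the two maxima. With $\varrho=a/(4\gamma)$,
\begin{equation}\label{eq:ab}
\beta_k=\sqrt{\alpha_k}\,\varrho^{k/2}(k+1)^{-1/4}.
\end{equation}
For small $\epsilon$ choose $k$ with $\alpha_k\le\epsilon<\alpha_{k-1}$. Then $k\sim\ell_\epsilon/\log\ell_\epsilon$ and $\epsilon\lesssim k\alpha_k$. In either maximum the $k$th term is at least $\beta_k$. The terms with $j\ge k$ are $\lesssim\sqrt k\beta_k$, and those with $j<k$ are $\lesssim\epsilon\beta_{k-1}/\alpha_{k-1}\lesssim\sqrt k\beta_k$. Both maxima are therefore $\sqrt\epsilon\,\varrho^{k/2}k^{O(1)}$, which is \eqref{eq:pgexplicit}. This is not $O(\sqrt\epsilon)$ if $\varrho>1$. If $\varrho\le1$, then \eqref{eq:ab} and $\min\{x,y\}\le\sqrt{xy}$ bound every term by $\sqrt\epsilon$. Note also that each fixed term is $O(\epsilon)$, so the maximizing indices tend to infinity as $\epsilon\to0$.

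Suppose both priors lie in $[0,a]$ and $d_P\le\epsilon$. Lemma~\ref{lmm:diag} gives $|\tau_j^\gamma(\mu)|\lesssim\min\{1,\epsilon/\alpha_j\}$, and hence $d_G\lesssim\sum_j\beta_j\min\{1,\epsilon/\alpha_j\}$. By \eqref{eq:summax} this is the upper bound in \eqref{eq:pg}. For the lower bound, let $k$ be the maximizing index and take $\mu=\min\{1,\epsilon/\alpha_k\}\mu_k^\gamma$. Then $\|\sfP\mu\|_1\lesssim\epsilon$ by Lemma~\ref{lmm:diag}, and \eqref{eq:fourier} gives the required bound on $\|\sfG\mu\|_1$.

For the upper bound in \eqref{eq:pgplus}, apply Lemma~\ref{lmm:oneup} with $k$ such that $\alpha_{k+1}\sqrt{k+2}\le\epsilon<\alpha_k\sqrt{k+1}$. Then $\epsilon\beta_k/\alpha_k$ is the $k$th term of the maximum, and $\beta_k$ is of the order of the next term, $\beta_{k+1}\sqrt{k+2}$. For the lower bound, let $k$ be the maximizing index and multiply the measure of Lemma~\ref{lmm:onelow} by $\min\{1,\epsilon/(\alpha_k\sqrt{k+1})\}$.
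\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:gp}}

\subsection{Priors on a bounded interval}

Put $\|u\|_*=\int e^{2\gamma|y|}|u(y)|dy$. For $\mu$ supported on $[0,a]$, let $u(y)=\sfG\mu(y+c)$. By \eqref{eq:transforms},
\[
\sum_m\sfP\mu(m)z^m=e^{-\gamma^2(z-1)^2/2}\int e^{\gamma(y+c)(z-1)}u(y)\,dy.
\]
Evaluating at $z=-1$ gives a lower bound for $\|\sfP\mu\|_1$, and taking $\|\cdot\|_\calA$ gives an upper bound:
\begin{equation}\label{eq:deconv}
\Big|\int e^{-2\gamma y}u(y)dy\Big|\lesssim\|\sfP\mu\|_1\lesssim\|u\|_*.
\end{equation}
We must therefore find how far from the origin $u$ can concentrate.

Let $\psi_j$ be the Hermite functions, orthonormal in $L_2(\mathbb R)$. The span of $\psi_0,\dots,\psi_n$ is $\calH_n=\{q(y)e^{-y^2/2}:\deg q\le n\}$. We use Cram\'er's bound $|\psi_j|\le1$ \cite[22.14.17]{AS}. We also use $\|\psi_j\|_1\lesssim\sqrt{j+1}$, which follows from $\int(1+y^2)\psi_j^2=j+3/2$. The next lemma rests on a known restricted-range inequality \cite{LL}, whose short proof we include.

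\begin{lemma}\label{lmm:range}
Every $u\in\calH_n$ satisfies $\|u\|_*\lesssim e^{2\gamma\sqrt{2n}}\|u\|_1$. Moreover, as $n\to\infty$, any $\zeta=\sum_{j>n+\sqrt n}b_j\psi_j$ with $|b_j|\lesssim e^{-(j-n)}$ satisfies $\|\zeta\|_1=o(1)$ and $\|\zeta\|_*=o(e^{2\gamma\sqrt{2n}})$.
\end{lemma}

\begin{IEEEproof}
Write $u=qe^{-y^2/2}$, $N=n+2$, $R=\sqrt{2N}$ and $y(w)=R(w+1/w)/2$. The function
\[
f(w)=w^n(1-w^2)\,q(y(w))\,e^{-N(1+w^2)/2}
\]
is entire, and $|f(e^{i\theta})|=2|\sin\theta|\,|u(R\cos\theta)|$. For $w=\pm e^{-x}$ with $x>0$,
\[
|u(y(w))\,y'(w)|=\frac R2|f(w)|\,e^{N(x-\frac12\sinh2x)}\le\frac R2|f(w)|.
\]
The Fej\'er--Riesz inequality \cite[Theorem 3.13]{Duren} states that $\int_{-1}^1|f|\le\frac12\int_0^{2\pi}|f(e^{i\theta})|d\theta$. It yields $\int_{|y|>R}|u|\le\int_{|y|\le R}|u|$. Now $e^{\pm2\gamma y}u(y)$ is a translate by $\pm2\gamma$ of an element of $\calH_n$. Applying the last inequality to that element gives $\int e^{\pm2\gamma y}|u|\le2e^{2\gamma(R+2\gamma)}\|u\|_1$, which proves the first claim.

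In particular $\|\psi_j\|_*\lesssim\sqrt{j+1}\,e^{2\gamma\sqrt{2j}}$. The second claim follows by summing over $j$, using $\sqrt{2j}\le\sqrt{2n}+(j-n)/\sqrt{2n}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:gp}]
For a linear functional $\Lambda$ on polynomials, write $b_j=\Lambda(x^j)/\sqrt{2^jj!}$ and $\tilde b_j=\Lambda(C_j)/\sqrt{2^jj!}$. Lemma~\ref{lmm:basis}, with $K=e^2/2$, gives
\begin{equation}\label{eq:bb}
\sup_je^{(j-n)_+}|b_j|\asymp\sup_je^{(j-n)_+}|\tilde b_j|\qquad\text{uniformly in }0\le n\le\infty.
\end{equation}
The generating function of the Hermite polynomials shows that
\[
\int\psi_j(y)\varphi(y-x)dy=(4\pi)^{-1/4}\frac{x^je^{-x^2/4}}{\sqrt{2^jj!}}.
\]
Thus $u=\sfG\mu(\cdot+c)$ equals $\sum_jb_j\psi_j$, where the $b_j$ come from the functional
\[
\Lambda_\mu(q)=(4\pi)^{-1/4}\int q(x-c)e^{-(x-c)^2/4}d\mu(x).
\]
For this functional $|\tilde b_j|\le2\eta_j\|\mu\|$, where $\eta_j=r^j/\sqrt{2^jj!}$.

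Let $k$ be the largest index with $\eta_k\ge\epsilon$. We have $\log\eta_j^{-2}=j\log\frac{2j}{er^2}+O(\log j)$, and $x=2\ell_\epsilon/v_\epsilon$ solves $x\log\frac{2x}{er^2}=2\ell_\epsilon$. Hence $k=2\ell_\epsilon/v_\epsilon+O(1)$, and we must show that $\omega_P(\epsilon)\asymp\epsilon e^{2\gamma\sqrt{2k}}$.

\emph{Upper bound.} Suppose $\|\mu\|\le1$ and $\|u\|_1\le\epsilon$. Then $|b_j|\le\epsilon$, so $|\tilde b_j|\lesssim\epsilon$ by \eqref{eq:bb} with $n=\infty$. For $j>k$ we also have $|\tilde b_j|\le2\eta_j\lesssim\epsilon e^{-(j-k)}$. Now \eqref{eq:bb} with $n=k$ gives $|b_j|\lesssim\epsilon e^{-(j-k)_+}$. Let $\zeta=\sum_{j>k+\sqrt k}b_j\psi_j$. By Lemma~\ref{lmm:range}, $\|\zeta\|_1\lesssim\epsilon$ and $\|\zeta\|_*\lesssim\epsilon e^{2\gamma\sqrt{2k}}$. The function $u-\zeta$ lies in $\calH_{\lfloor k+\sqrt k\rfloor}$ and has $L_1$ norm $\lesssim\epsilon$. The same lemma gives $\|u-\zeta\|_*\lesssim\epsilon e^{2\gamma\sqrt{2k}}$, and \eqref{eq:deconv} completes the bound.

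\emph{Lower bound.} Let $n=2N$ be the largest even integer with $n+\sqrt n\le k$, and let $d=\lceil\sqrt N\rceil$. Note that $\sqrt{2n}=\sqrt{2k}+O(1)$. Let $h_j$ be the orthonormal polynomials for $\varphi$, so that $yh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$. Then
\[
u^\circ=\frac1d\Big(\sum_{j=N-d+1}^N(-1)^jh_j\Big)^2\varphi\ \in\calH_n
\]
is a probability density with mean $-\frac2d\sum_{j=N-d+2}^N\sqrt j=-\sqrt{2n}+O(1)$. By Jensen's inequality, $\int e^{-2\gamma y}u^\circ\gtrsim e^{2\gamma\sqrt{2n}}$.

We approximate $u^\circ$ by a Gaussian output. Its coefficients $b_j^\circ=\int u^\circ\psi_j$ are bounded by $1$ and vanish for $j>n$. They determine a functional $\Lambda^\circ$, and \eqref{eq:bb} gives $|\tilde b_j^\circ|\lesssim e^{-(j-n)_+}$. Define
\[
d\mu=(4\pi)^{1/4}e^{(x-c)^2/4}\sum_{j\le k}\frac{\tilde b_j^\circ}{\eta_j}\,d\nu_j .
\]
Then $\|\mu\|\lesssim\sum_{j\le k}1/\eta_j\lesssim1/\epsilon$. The functional $\Lambda_\mu$ has $\tilde b_j=\tilde b_j^\circ\mathbf 1\{j\le k\}$. It therefore agrees with $\Lambda^\circ$ on polynomials of degree at most $k$, so $b_j=b_j^\circ$ for $j\le k$. By \eqref{eq:bb}, $|b_j|\lesssim e^{-(j-n)_+}$ for all $j$. Thus $u=u^\circ+\zeta$, with $\zeta$ as in Lemma~\ref{lmm:range}. Consequently $\|\sfG\mu\|_1\lesssim1$, and \eqref{eq:deconv} gives $\|\sfP\mu\|_1\gtrsim e^{2\gamma\sqrt{2k}}$. The measure $\epsilon\mu$ proves the lower bound.
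\end{IEEEproof}

\subsection{Priors on the half-line}

In this subsection the constants depend only on $\gamma$, and the Fourier transform of $f$ is $\int e^{-ity}f(y)dy$. Put
\[
B=\sqrt{2\ell_\epsilon},\qquad \Delta=2B/\pi,\qquad g(t)=e^{-t^2/2}/\epsilon,
\]
and assume $B\ge\max\{1,6\gamma\}$. We must show that $\omega_P^\infty(\epsilon)\asymp\epsilon e^{2\gamma\Delta}$.

If $\|\mu\|\le1$ and $\|\sfG\mu\|_1\le\epsilon$, then $\calL_\mu(-s)$ is bounded and analytic for $\operatorname{Re}s>0$, with modulus at most $\min\{1,1/g(t)\}$ at $s=it$. We compare it with the outer function that has exactly this boundary modulus:
\[
\Phi(s)=\epsilon\,e^{-s^2/2+\Theta(s)},\qquad
\Theta(s)=\frac1\pi\Big[(B^2+s^2)\arctan\frac sB+Bs\Big].
\]
With the principal branch of $\arctan$, this is analytic on $\{\operatorname{Re}s>0\}\cup\{|s|<B\}$. Values on the imaginary axis are limits from the right.

\begin{lemma}\label{lmm:outer}
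(a) $\Phi$ and $1/\Phi$ are bounded and continuous on $\operatorname{Re}s\ge0$, and $|\Phi(it)|=\min\{1,1/g(t)\}$.

(b) $|\Phi(s)e^{-\Delta s}|\asymp\epsilon$ for $|s|\le3\gamma$.

(c) Each of the functions
\[
\frac{\Phi(it)}{(1+it)^2},\qquad\frac{g(t)\Phi(it)}{(1+it)^2},\qquad\frac1{(1+it)^2(1+g(t))\Phi(it)}
\]
is the Fourier transform of a function with $L_1$ norm $O(1)$, uniformly in $\epsilon$.
\end{lemma}

\begin{IEEEproof}
(a) The function $\Theta$ is continuous on the closed half-plane, because $B^2+s^2$ vanishes at the logarithmic singularities $\pm iB$. For $\operatorname{Re}s>0$ we have $\pi\log\Phi(s)=Bs-(B^2+s^2)\arctan(B/s)$, which tends to $0$ as $s\to\infty$. So $\Phi^{\pm1}$ are bounded. The real part of $\arctan(it/B)$ is $0$ for $|t|<B$ and $\pi/2$ for $|t|>B$, which gives the boundary modulus.

(b) We have $\Theta(0)=0$ and $\Theta'(s)=\Delta+\frac2\pi s\arctan(s/B)$. Hence $\Theta(s)-\Delta s=O(1)$ for $|s|\le3\gamma\le B/2$.

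(c) Let $A(t)=\Phi(it)e^{-i\Delta t}$. The factor $e^{-i\Delta t}$ corresponds to a translation, so we may replace $\Phi(it)$ by $A(t)$. The function $A$ is locally absolutely continuous, with
\[
A'(t)/A(t)=t-\frac{2t}\pi\arctan\frac{it}B.
\]
By (a), the functions $A$, $gA$ and $1/((1+g)A)$ are bounded by $1$. Since $g'/g=-t$, their derivatives are $\lesssim|t|(1+J(t/B))$ in modulus, where $J(x)=\big|\log|\frac{1+x}{1-x}|\big|$. Moreover,
\[
\int\frac{t^2J(t/B)^2}{(1+t^2)^2}dt\le\frac1B\int\frac{J(x)^2}{x^2}dx\lesssim1.
\]
After division by $(1+it)^2$, each of the three functions and its derivative therefore have $L_2$ norm $O(1)$. By Cauchy--Schwarz and Plancherel, the inverse transform $f$ satisfies $\|f\|_1^2\lesssim\int(1+y^2)|f|^2\lesssim1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:gpinf}]
We use the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin}. It states that a function analytic on $\operatorname{Re}s>0$, with uniformly bounded $L_2$ norms on vertical lines, equals $\int_0^\infty e^{-sx}f(x)dx$, where $f$ is the inverse Fourier transform of its boundary values.

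\emph{Upper bound.} Suppose $\|\mu\|\le1$ and $\|\sfG\mu\|_1\le\epsilon$. By Lemma~\ref{lmm:outer}(a) we can write
\[
\frac{\calL_\mu(-s)}{(1+s)^2\Phi(s)}=\int_0^\infty e^{-sx}f(x)dx.
\]
At $s=it$, the left side is the third function in Lemma~\ref{lmm:outer}(c) multiplied by $(1+g(t))\calL_\mu(-it)$. This last factor is the Fourier transform of the measure $\mu+\epsilon^{-1}\sfG\mu$, whose norm is at most $2$. Hence $\|f\|_1\lesssim1$. Substituting $s=\gamma(1-z)$, we get for $|z|<1$
\[
\sum_m\sfP\mu(m)z^m=e^{\gamma\Delta(1-z)}\cdot\big[(1+s)^2\Phi(s)e^{-\Delta s}\big]\cdot\int_0^\infty e^{\gamma x(z-1)}f(x)dx.
\]
The first factor has $\calA$-norm $e^{2\gamma\Delta}$. The second is analytic and $O(\epsilon)$ on $|z|\le2$ by Lemma~\ref{lmm:outer}(b), so its $\calA$-norm is $O(\epsilon)$. The third has $\calA$-norm at most $\|f\|_1$. Thus $\|\sfP\mu\|_1\lesssim\epsilon e^{2\gamma\Delta}$.

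\emph{Lower bound.} By the Paley--Wiener theorem and Lemma~\ref{lmm:outer}, there is a measure $\mu$ on $[0,\infty)$ with $\calL_\mu(-s)=\Phi(s)/(1+s)^2$. It is real because $\Phi$ is real on $(0,\infty)$. The first two functions in Lemma~\ref{lmm:outer}(c) are the Fourier transforms of $\mu$ and $\epsilon^{-1}\sfG\mu$. So $\|\mu\|\lesssim1$ and $\|\sfG\mu\|_1\lesssim\epsilon$. Finally, Lemma~\ref{lmm:outer}(b) gives $\|\sfP\mu\|_1\ge|\calL_\mu(-2\gamma)|\asymp\epsilon e^{2\gamma\Delta}$.
\end{IEEEproof}

\appendices
\section{Proofs for Gaussian optimal transport}

We keep $\sigma=1$. Write $W=W_1^{(1)}$, $\beta_j'=\beta_j/\sqrt{j+1}$, $m_j=m_j^{\gamma/2}$ and $\tau_j=\tau_j^{\gamma/2}$. Let $p_a=\sfP\delta_a$. Every $\pi\in\calP([0,a])$ satisfies $\sfP\pi\le e^{\gamma a}p_a$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:got}]
\emph{The size of $\Omega$.} We have $\beta_j'/\rho_j=(a/\gamma)^{j/2}(j+1)^{-3/4}$. If $a\le\gamma$, this gives $\Omega(\delta)=\delta$ for $\delta\le1$. If $a>\gamma$, choose $k$ with $\rho_k\le n^{-1/2}<\rho_{k-1}$. Then $k\sim\log n/\log\log n$ and $\beta_k'\le\Omega(n^{-1/2})\lesssim\beta'_{k-1}$. Hence $\Omega(n^{-1/2})=n^{-1/2}(a/\gamma)^{k/2}k^{O(1)}$, which is the rate stated in (ii).

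\emph{The two distances in coordinates.} For $\mu$ on $[0,a]$ let $\chi(\mu)^2=\sum_m\sfP\mu(m)^2/p_a(m)$. Direct summation gives
\[
\sum_m\frac{\sfP\delta_x(m)\,\sfP\delta_{x'}(m)}{p_a(m)}=e^{3\gamma a/4}\,e^{-\gamma(x+x')/2}\,e^{\gamma(x-c)(x'-c)/a}.
\]
Integrating against $\mu\otimes\mu$ and applying Lemma~\ref{lmm:basis} with $p=2$, we get
\begin{equation}\label{eq:chi}
\chi(\mu)^2=e^{3\gamma a/4}\sum_j\frac{(\gamma/a)^j}{j!}m_j(\mu)^2\asymp\sum_j\rho_j^2\tau_j(\mu)^2.
\end{equation}
Now let $\mu=(\pi_1-\pi_2)/2$. The bound $\sfP\pi_i\le e^{\gamma a}p_a$ gives $\chi(\mu)\lesssim H(\sfP\pi_1,\sfP\pi_2)$. Next, $W(\pi_1,\pi_2)$ is twice the $L_1$ norm of $y\mapsto\int_{-\infty}^y\sfG\mu$. This function has Gaussian tails and Laplace transform $-e^{s^2/2}\calL_\mu(s)/s$. So \eqref{eq:planch} and Lemma~\ref{lmm:diag} give
\begin{equation}\label{eq:w1}
W(\pi_1,\pi_2)\lesssim D_1(\calL_\mu)\lesssim\sum_j\beta_j'|\tau_j(\mu)|.
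\end{equation}

\emph{Upper bounds for $a\le\gamma$.} For $s=\pm1+it$,
\begin{equation}\label{eq:second}
\sum_mp_a(m)|1+s/\gamma|^{2m}=e^{\pm2a+a(1+t^2)/\gamma}\lesssim e^{t^2}.
\end{equation}
Since $\calL_\mu(s)=\sum_m\sfP\mu(m)(1+s/\gamma)^m$, Cauchy--Schwarz gives $D_1(\calL_\mu)^2\lesssim\chi(\mu)^2\int\frac{dt}{1+t^2}$. This proves the upper bound in (i).

For (ii), $\hat\calL(s)=\frac1n\sum_{l=1}^n(1+s/\gamma)^{Y_l}$ is unbiased for $\calL_\pi(s)$. By \eqref{eq:second}, $\EE[D_1(\hat\calL-\calL_\pi)^2]\lesssim1/n$. Let $\hat\pi$ minimize $D_1(\hat\calL-\calL_{\pi'})$ over $\pi'\in\calP([0,a])$ to within $1/n$; choosing it from a countable dense family makes it measurable. The triangle inequality and \eqref{eq:w1} give $\EE[W(\pi,\hat\pi)]\lesssim n^{-1/2}$.

\emph{Upper bounds for $a>\gamma$.} Under the hypothesis of (i), \eqref{eq:chi} gives $|\tau_j(\mu)|\lesssim\min\{1,\delta/\rho_j\}$. Then \eqref{eq:w1} and \eqref{eq:summax} give $W\lesssim\Omega(\delta)$.

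For (ii), define $q_j(y)$ by
\[
E_w(y):=e^{-cw}\Big(\frac12+\frac w\gamma\Big)^y=\sum_jq_j(y)\frac{w^j}{j!}.
\]
Under $\sfP\delta_x$, the mean of $E_w$ is $e^{w(x-c)}e^{-\gamma x/2}$. Under $p_a$, the mean of $E_wE_{w'}$ is $e^{-3\gamma a/4}e^{aww'/\gamma}$. Comparing coefficients shows that $\hat m_j=\frac1n\sum_lq_j(Y_l)$ is unbiased for $m_j(\pi)$, with variance $\lesssim j!(a/\gamma)^j/n$.

Let $\hat\Lambda$ be the linear functional with $\hat\Lambda(x^j)=\hat m_j$, and put $\hat\tau_j=r^{-j}\hat\Lambda(C_j)$. Apply Lemma~\ref{lmm:basis} with $p=\infty$ to $\hat\Lambda-\EE\hat\Lambda$, viewed as a map into square-integrable random variables. It gives $\EE|\hat\tau_j-\tau_j(\pi)|\lesssim n^{-1/2}/\rho_j$. Let $\hat\pi$ minimize
\[
\sum_{j:\ \rho_j\ge n^{-1/2}}\beta_j'\,|\hat\tau_j-\tau_j(\pi')|
\]
over $\pi'\in\calP([0,a])$, again to within $1/n$. In \eqref{eq:w1} use the triangle inequality for these $j$, and $|\tau_j|\le2$ for the others. With \eqref{eq:summax} this gives
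\[
\EE[W(\pi,\hat\pi)]\lesssim\frac1n+\sum_j\beta_j'\min\{1,n^{-1/2}/\rho_j\}\lesssim\Omega(n^{-1/2}).
\]

\emph{Lower bounds.} Let $\mu=\theta\min\{1,\delta/\rho_k\}\mu_k^{\gamma/2}$, where $\theta>0$ is a small constant, and define $\mu',\pi_1,\pi_2$ by \eqref{eq:realize}. Since $|\calL_\mu(0)|\le\chi(\mu)$ and $\chi(\delta_a)=1$, \eqref{eq:chi} gives $\chi(\mu')\le2\chi(\mu)\lesssim\theta\delta$. For small $\theta$ we have $\pi_2\ge\delta_a/2$, and so
\[
H^2(\sfP\pi_1,\sfP\pi_2)\le\chi^2(\sfP\pi_1\|\sfP\pi_2)\le8\chi(\mu')^2\le\delta^2,
\]
where $\chi^2(\cdot\|\cdot)$ is the chi-square divergence. Testing against the $\sqrt k$-Lipschitz function $e^{i\sqrt ky}$ gives
\[
W(\pi_1,\pi_2)\ge2k^{-1/2}e^{-k/2}|\calL_{\mu'}(i\sqrt k)|.
\]
By \eqref{eq:bessel}, the total mass of $\mu_k^{\gamma/2}$ is $O((\gamma r/2)^k/k!)=o(\beta_k)$. So \eqref{eq:fourier} yields $W(\pi_1,\pi_2)\gtrsim\beta_k'\min\{1,\delta/\rho_k\}$ for all $k\ge k_1$, where $k_1$ is a constant. The terms of $\Omega(\delta)$ with $k<k_1$ are $O(\delta)$, and the term $k=k_1$ is $\gtrsim\delta$. Hence some $k\ge k_1$ gives $W(\pi_1,\pi_2)\gtrsim\Omega(\delta)$, which completes (i).

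For $\delta=n^{-1/2}$, the chi-square divergence between the two laws of the sample is at most $(1+1/n)^n-1<2$. Every test between $\pi_1$ and $\pi_2$ then has worst-case error probability bounded below by a positive constant \cite[Theorem 2.2]{Tsybakov}. Le Cam's two-point argument gives $R_n\gtrsim\Omega(n^{-1/2})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:npmle}]
Put $p=\sfP\pi$ and $\hat H=H(p,\sfP\hat\pi)$. We need the bound $\EE[\hat H^2]\lesssim\log n/\log\log n$ of \cite{JPW}, and recall the argument. Let $\hat p$ be the empirical distribution. The NPMLE minimizes $\KL(\hat p\|\sfP\pi')$ over $\pi'\in\calP([0,a])$, and $H^2\le\KL$. The triangle inequality therefore gives $\hat H^2\le4\KL(\hat p\|p)$. Since $p(m)\le(\gamma a)^m/m!$,
\[
\EE[\KL(\hat p\|p)]\le\sum_m\min\Big\{\frac1n,\ p(m)\log\frac1{p(m)}\Big\}\le\sum_m\min\Big\{\frac1n,\sqrt{p(m)}\Big\}\lesssim\frac{\log n}{\log\log n}.
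\]
By definition, $\Omega(x\delta)\le(1+x)\Omega(\delta)$ for $x\ge0$. The upper bound in Theorem~\ref{thm:got}(i), whose proof applies to all $\delta\le\sqrt2$, then gives
\[
W(\pi,\hat\pi)\lesssim\Omega(\hat H)\le(1+\sqrt n\,\hat H)\,\Omega(n^{-1/2}).
\]
Take expectations and use Theorem~\ref{thm:got}(ii).
\end{IEEEproof}

\end{document}
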